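\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\cont}{cont}

\title[One-relator Lie algebras over rings]{The word problem for one-relator Lie algebras\\ over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B01, 17B35, 03D40, 16S15, 13F05}
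\keywords{One-relator Lie algebra, Lie ring, word problem, Dedekind domain, Krull dimension}

\begin{document}

\begin{abstract}
Shirshov proved in 1962 that a Lie algebra over a field with one defining relation has decidable word problem. We study what happens when the field is replaced by a commutative ring. We prove that the word problem remains decidable for one-relator Lie rings, and more generally over every finitely generated Dedekind domain. In contrast, we construct a Lie algebra with two generators and one relation whose word problem is undecidable over $\Z[t]$, and over every Noetherian ring of Krull dimension at least two. The construction also works over a finite ring and over an order in a number field. In particular, Shirshov's theorem holds over a finitely generated integrally closed domain if and only if the domain has Krull dimension at most one.
\end{abstract}

\maketitle

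\section{Introduction}\label{sec:intro}

The word problem for a finitely presented algebraic structure asks for an algorithm deciding whether two expressions in the generators are equal. No such algorithm exists in general. This was shown for monoids by Markov~\cite{Markov} and Post~\cite{Post}, and for Lie algebras over a field by Bokut~\cite{Bokut}; see also Kukin~\cite{Kukin}. Presentations with a single relation are often better behaved. Magnus~\cite{Magnus} solved the word problem for one-relator groups, and Shirshov~\cite{Shirshov62} solved it for one-relator Lie algebras over a field. Shirshov's paper is the origin of the theory of Gr\"obner--Shirshov bases.

Many Lie algebras, such as those attached to central series of groups, are defined over $\Z$ or over some other ring that is not a field. This raises the problem of determining the coefficient rings over which Shirshov's theorem is true. His algorithm divides by the leading coefficient of the relator, and this is an essential feature of it. For instance, in the Lie ring defined by $r=2x+3y$ we have $[x,y]=[x,r]-[r,y]=0$, although neither monomial of $r$ can be eliminated. In the Lie ring defined by $y=2[x,y]$ the non-zero element $y$ is divisible by every power of $2$.

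The closest earlier work is that of Labute~\cite{Labute}, who described one-relator Lie algebras over principal ideal domains when the relator is homogeneous. In that case the word problem reduces to linear algebra in each degree. Bokut, Chen and Chen~\cite{BCC} developed Gr\"obner--Shirshov bases for Lie algebras over commutative algebras, but such bases may be infinite and do not by themselves give an algorithm. As far as we know, the word problem for an arbitrary relator has not previously been settled over $\Z$, or over a polynomial ring. We settle both cases, and the answers are different.

\begin{theorema}
The word problem is decidable for every Lie ring with one defining relation. More generally, it is decidable for every one-relator Lie algebra over a Dedekind domain that is finitely generated as a ring.
\end{theorema}

The algorithm is uniform in the relator. It consists of a divisibility test on coefficients followed by Shirshov's algorithm over the field of fractions.

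Our main result is that Shirshov's theorem fails as soon as the coefficient ring has two independent parameters.

\begin{theoremb}
There is a Lie algebra over $\Z[t]$ with two generators and one defining relation whose word problem is undecidable. The same is true over every commutative Noetherian ring of Krull dimension at least two, over some finite commutative ring, and over some order in a number field.
\end{theoremb}

The two theorems together show that, for a finitely generated integrally closed domain $K$, all one-relator Lie $K$-algebras have decidable word problem if and only if $\dim K\leq 1$. The example over an order shows that the hypothesis of integral closure cannot be dropped. Indeed, Shirshov's theorem can hold over a ring and fail over a subring of finite index.

To prove Theorem~B we pack many relators $r_0,\dots,r_e$ into the single relator $\sum_j s^jt^{e-j}r_j$. Over a domain this relation need not force any $r_j$ to vanish. It does force each $r_j$ to be annihilated by a certain torsion element of the exterior square. The difficulty is to pass from the finitely many $r_j$ to the whole ideal that they generate. We do this with a finite generation lemma, which rests on the local nilpotence of rings satisfying $x^3=0$.

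The paper is organised as follows. Section~\ref{sec:prelim} fixes notation and records the results that we quote. Section~\ref{sec:outline} gives precise forms of the theorems and outlines their proofs. Theorem~A is proved in Section~\ref{sec:dedekind}. Sections~\ref{sec:exterior} and~\ref{sec:fg} contain the two lemmas behind Theorem~B, and Section~\ref{sec:simulation} combines them. In Section~\ref{sec:rings} we identify rings to which the construction applies and complete the proof of Theorem~B.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is a commutative ring with identity and all alphabets are finite. We count fields among the Dedekind domains. A \emph{Lie ring} is a Lie algebra over $\Z$.

\subsection*{Free algebras and presentations}

We write $K\lb X\rb$ for the free associative $K$-algebra on $X$, and $L_K(X)\subseteq K\lb X\rb$ for the free Lie algebra. For $r\in L_K(X)$, the quotient of $L_K(X)$ by the Lie ideal generated by $r$ is denoted by $\lb X\mid r\rb_K$. Its universal enveloping algebra is $K\lb X\rb/(r)$, where $(r)$ always denotes the two-sided associative ideal. The \emph{content} $\cont(f)$ of $f\in K\lb X\rb$ is the ideal of $K$ generated by the coefficients of $f$.

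If the letters of $X$ represent elements of a Lie algebra $\g$, then $\Z\lb X\rb$ acts on $\g$ through the adjoint representation:
\[
(x_1x_2\cdots x_k)\cdot u=[x_1,[x_2,\dots,[x_k,u]\dots]].
\]
The ideal of $L_\Z(X)$ generated by $\rho_1,\dots,\rho_m$ is spanned by the elements $a\cdot\rho_i$ with $a$ a word.

The \emph{word problem} for $\lb X\mid r\rb_K$ is to decide whether a given element of $L_K(X)$ represents zero. If $K$ is a finitely generated ring, then coefficients are given as integer polynomials in its generators. Equality and ideal membership in such a ring are decidable; see~\cite{Aschenbrenner}. In our undecidability results every coefficient will be an integer polynomial in two fixed elements of $K$, so no effectivity assumption on $K$ is needed there.

\subsection*{Leading words}

Order the words over $X$ first by length, and order words of equal length by the reverse of the dictionary order. This is a well-order compatible with concatenation. The \emph{leading word} of a non-zero polynomial is the largest word occurring in it. A non-empty word is \emph{unbordered} if none of its proper non-empty prefixes is also a suffix.

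The module $L_K(X)$ has a basis indexed by the Lyndon words. The basis element indexed by $u$ has integer coefficients, leading word $u$ and leading coefficient $1$; see~\cite[Chapters~4 and~5]{Reutenauer}. Lyndon words are unbordered, so we obtain the following.

\begin{lemma}\label{lem:lyndon}
The $K$-module $L_K(X)$ is a direct summand of $K\lb X\rb$, and the leading word of every non-zero element of $L_K(X)$ is unbordered.
\end{lemma}

\subsection*{Quoted theorems}

The first result is due to Lazard~\cite{Lazard} for principal ideal domains and to Cartier~\cite{Cartier} in general. It can fail over other rings; see~\cite{Cohn}.

\begin{theorem}\label{thm:pbw}
Every Lie algebra over a Dedekind domain embeds in its universal enveloping algebra.
\end{theorem}

\begin{theorem}[Levitzki~\cite{Levitzki}]\label{thm:levitzki}
A finitely generated associative ring without identity that satisfies $x^n=0$, for some fixed $n$, is nilpotent.
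\end{theorem}

\begin{theorem}[Markov~\cite{Markov}, Post~\cite{Post}]\label{thm:post}
There is a finitely presented monoid with undecidable word problem.
\end{theorem}

The last result is the two-dimensional case of Hochster's monomial conjecture~\cite{Hochster}, which is a theorem in all dimensions by work of Andr\'e~\cite{Andre}. We use it only in Section~\ref{sec:rings}.

\begin{theorem}\label{thm:monomial}
If $s,t$ is a system of parameters of a two-dimensional Noetherian local ring, then $(st)^{e-1}\notin(s^e,t^e)$ for every $e\geq1$.
\end{theorem}

\section{Statement of results and proof outline}\label{sec:outline}

Theorem~A will follow from this criterion.

\begin{theorem}\label{thm:A}
Let $K$ be a Dedekind domain with field of fractions $F$, and let $r,w\in L_K(X)$. Then $w=0$ in $\lb X\mid r\rb_K$ if and only if
\begin{enumerate}
\item[(i)] $\cont(w)\subseteq\cont(r)$, and
\item[(ii)] $w=0$ in $\lb X\mid r\rb_F$.
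\end{enumerate}
\end{theorem}

Theorem~B will follow from the existence of one relator that works over all the rings concerned.

\begin{theorem}\label{thm:B}
There are an integer $e\geq2$ and an element $r\in L_{\Z[s,t]}(\gamma,\delta)$ with the following property. If $K$ is a commutative ring and $s,t\in K$ satisfy
\begin{equation}\label{eq:monomial}
(st)^{e-1}\notin(s^e,t^e),
\end{equation}
then $\lb\gamma,\delta\mid r\rb_K$ has undecidable word problem.
\end{theorem}

Here $r$ is read in $L_K(\gamma,\delta)$ by evaluating the indeterminates at the given elements of $K$.

\subsubsection*{The decidable case}

By Theorem~\ref{thm:pbw} we may work in the enveloping algebra, and by localising we may assume that $K$ is a discrete valuation ring. After removing its content, the relator is non-zero over the residue field. Its leading word there is unbordered, so the only identities among its consequences are the trivial ones. Trivial identities lift to $K$, and this rules out torsion. The idea of detecting torsion by reduction modulo primes comes from Labute's treatment of homogeneous relators~\cite{Labute}. For an inhomogeneous relator the leading word depends on the prime, and lifting identities takes the place of comparing dimensions.

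\subsubsection*{The undecidable case}

Let $I$ be a finitely generated ideal of a free Lie ring, and take $r_1,\dots,r_{e-1}\in I$. Let $r_0$ and $r_e$ be new generators, and write
\[
\sum_{j=0}^e s^jt^{e-j}r_j=sp+tq.
\]
Let $\g$ be the Lie algebra defined by this relator. In Section~\ref{sec:exterior} we show that $p\wedge q\wedge r_j=0$ in $\Lambda^3\g$ for $0<j<e$.

We want a corresponding statement for every $w\in I$ in place of $r_j$. The Lie ring acts separately on each factor of $\g\otimes\g\otimes\g$. Using these three actions, we show in Section~\ref{sec:fg} that finitely many elements $r_j$ suffice: the alternating tensor of $p,q,w$ then vanishes for all $w\in I$.

An iterated bracket turns this tensor into an element $W(w)\in\g$. Modulo $(s^e,t^e)$ we can build representations of $\g$ in which $W(w)$ detects $(st)^{e-1}w$. For a suitable $I$ this reduces the word problem of a monoid to that of $\g$. Finally we embed $\g$ in a one-relator Lie algebra with two generators.

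\section{The case of Dedekind domains}\label{sec:dedekind}

The first lemma is the one-relator case of the composition, or diamond, lemma~\cite{Shirshov62,Bergman}. We include the proof because we need the description of the identities in part~(i).

\begin{lemma}\label{lem:identities}
Let $k$ be a field, and let $f\in k\lb X\rb$ have unbordered leading word $u$. Define $\mu\colon k\lb X\rb\otimes k\lb X\rb\to k\lb X\rb$ by $\mu(a\otimes b)=afb$.
\begin{enumerate}
\item[(i)] The kernel of $\mu$ is spanned by the elements
\begin{equation}\label{eq:trivial}
afc\otimes b-a\otimes cfb\qquad(a,b,c\text{ words}).
\end{equation}
\item[(ii)] The leading word of every non-zero element of $(f)$ has $u$ as a factor.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f=u-g$, where every word of $g$ is smaller than $u$. Let $T$ be the span of the elements~\eqref{eq:trivial}. Clearly $T\subseteq\ker\mu$.

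Call a tensor of words $a\otimes b$ \emph{reduced} if $u$ is not a factor of $a$. Give $a\otimes b$ the weight $(aub,|a|)$, and order weights lexicographically. This is a well-order. Modulo $T$ we have
\[
auc\otimes b\equiv a\otimes cub-a\otimes cgb+agc\otimes b.
\]
Every tensor of words on the right has smaller weight than the one on the left. Hence the reduced tensors span $k\lb X\rb\otimes k\lb X\rb$ modulo $T$.

Suppose that $a\otimes b$ is reduced. Then the displayed occurrence of $u$ in $aub$ is the leftmost one. Indeed, an earlier occurrence would either lie in $a$ or overlap the displayed one, and the latter is impossible because $u$ is unbordered. So $aub$ determines $a$ and $b$. The images under $\mu$ of the reduced tensors therefore have distinct leading words $aub$. In particular they are linearly independent, and they span $(f)$. Both assertions follow.
\end{proof}

\begin{proposition}\label{prop:pure}
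Let $K$ be a discrete valuation ring with uniformiser $\pi$, and let $r\in L_K(X)$ be non-zero modulo $\pi$. If $w\in K\lb X\rb$ and $\pi w\in(r)$, then $w\in(r)$.
\end{proposition}

\begin{proof}
Define $\mu(a\otimes b)=arb$ over $K$, and choose a tensor $\theta$ with $\mu(\theta)=\pi w$. The reduction of $r$ modulo $\pi$ is a non-zero Lie polynomial, so its leading word is unbordered by Lemma~\ref{lem:lyndon}. The reduction of $\theta$ lies in the kernel of the reduction of $\mu$. By Lemma~\ref{lem:identities}(i) we can write
\[
\theta=\theta_0+\pi\theta_1,
\]
where $\theta_0$ is a $K$-linear combination of elements $arc\otimes b-a\otimes crb$. Then $\mu(\theta_0)=0$, so $\pi w=\pi\mu(\theta_1)$. Since $K\lb X\rb$ is a free $K$-module, $w=\mu(\theta_1)\in(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Conditions (i) and (ii) are clearly necessary. Assume that they hold. We may suppose that $r\neq0$ and that $K$ is not a field. By Theorem~\ref{thm:pbw} it is enough to show that $w$ lies in the ideal $(r)$ of $K\lb X\rb$. Membership in a submodule can be checked after localising at each maximal ideal. So we may assume that $K$ is a discrete valuation ring, with uniformiser $\pi$.

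Write $\cont(r)=(\pi^n)$. Then $r=\pi^nr'$ with $r'$ non-zero modulo $\pi$, and $r'\in L_K(X)$ by Lemma~\ref{lem:lyndon}. By~(i) we have $w=\pi^nw'$ for some $w'\in K\lb X\rb$. By~(ii) we have $\pi^mw'\in(r')$ for some $m\geq0$. Applying Proposition~\ref{prop:pure} $m$ times gives $w'\in(r')$, and hence $w\in(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We may assume that $r\neq0$. Condition~(i) of Theorem~\ref{thm:A} is an ideal membership problem in $K$, and so is decidable.

Condition~(ii) is decided by Shirshov's algorithm, as follows. Let $u$ be the leading word of $r$. As long as the leading word of $w$ has the form $aub$, subtract a suitable $F$-multiple of $arb$ to cancel it. This process terminates. By Lemma~\ref{lem:identities}(ii) and Theorem~\ref{thm:pbw}, it ends at zero exactly when~(ii) holds.
\end{proof}

\begin{corollary}
Let $K$ be a Dedekind domain and let $0\neq r\in L_K(X)$. Then $\lb X\mid r\rb_K$ is a torsion-free $K$-module if and only if $\cont(r)=K$.
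\end{corollary}

\begin{proof}
If $\cont(r)=K$, then condition~(i) of Theorem~\ref{thm:A} is vacuous, so $\lb X\mid r\rb_K$ embeds in $\lb X\mid r\rb_F$. Otherwise choose $\lambda\in\cont(r)^{-1}\setminus K$. Then $\lambda r\in L_K(X)$ satisfies~(ii) but not~(i), so it represents a non-zero torsion element.
\end{proof}

\section{An identity in the third exterior power}\label{sec:exterior}

From now on $K$ is an arbitrary commutative ring and $s,t\in K$. Let $e\geq2$. Given elements $r_0,\dots,r_e$ of a $K$-module, put
\begin{equation}\label{eq:pq}
r=\sum_{i=0}^es^it^{e-i}r_i,\qquad
p=\sum_{i=1}^es^{i-1}t^{e-i}r_i,\qquad
q=t^{e-1}r_0,
\end{equation}
so that $r=sp+tq$.

\begin{lemma}\label{lem:wedge}
Let $M$ be a $K$-module, and suppose that $r_0,\dots,r_e\in M$ satisfy $r=0$. Then $p\wedge q\wedge r_j=0$ in $\Lambda^3M$ for $0<j<e$.
\end{lemma}

\begin{proof}
Fix $j$ and put
\[
p'=\sum_{i>j}s^{i-j-1}t^{e-i}r_i,\qquad
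q'=\sum_{i<j}s^it^{j-i-1}r_i,\qquad
c=\sum_{0<i<j}s^{i-1}t^{e-i-1}r_i.
\]
Comparing coefficients gives
\begin{align}
p-tc&=s^jp'+s^{j-1}t^{e-j}r_j,\qquad q+sc=t^{e-j}q',\label{eq:shift}\\
r&=s^{j+1}p'+t^{e-j+1}q'+s^jt^{e-j}r_j.\label{eq:split}
\end{align}
Since $sp+tq=0$, we have
\[
(p-tc)\wedge(q+sc)=p\wedge q+(sp+tq)\wedge c=p\wedge q.
\]
Hence, by~\eqref{eq:shift} and then~\eqref{eq:split},
\[
p\wedge q\wedge r_j=p'\wedge q'\wedge\bigl(s^jt^{e-j}r_j\bigr)=p'\wedge q'\wedge r=0.\qedhere
\]
\end{proof}

We shall use the lemma through the $K$-linear map $\Lambda^3M\to M^{\otimes3}$ that sends $u_1\wedge u_2\wedge u_3$ to
\[
\alt(u_1,u_2,u_3)=\sum_{\sigma\in S_3}\sgn(\sigma)\,u_{\sigma(1)}\otimes u_{\sigma(2)}\otimes u_{\sigma(3)}.
\]

\section{A finite generation lemma}\label{sec:fg}

Let $A=\Z\lb X\rb$ and $B=A\otimes_\Z A\otimes_\Z A$. Grade both rings by total degree, and let $A^+$ and $B^+$ be their ideals of positive degree. For $a\in A$ put
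\[
a_1=a\otimes1\otimes1,\qquad a_2=1\otimes a\otimes1,\qquad a_3=1\otimes1\otimes a,
\]
and let $D(a)=(a_1,a_2,a_3)\in B^3$. Let $\mathcal D$ be the left $B$-submodule of $B^3$ generated by all the elements $D(a)$. It is a graded submodule.

The ring $B$ is not Noetherian when $|X|\geq2$, so the next lemma is not automatic. The proof combines a Cayley--Hamilton identity with a nilpotency theorem, a strategy familiar from the invariant theory of matrices~\cite{Procesi}.

\begin{lemma}\label{lem:fg}
There is an integer $N\geq1$ such that $\mathcal D$ is generated, as a left $B$-module, by the elements $D(a)$ with $a$ a word of length less than $N$.
\end{lemma}

\begin{proof}
Consider the additive subgroup
\[
J=\{a\in A\mid D(a)\in B^+\mathcal D\}.
\]
We show that it contains all sufficiently long words.

First, $J$ is a right ideal. For $c\in A$, coordinatewise right multiplication by $D(c)$ is an endomorphism of the left $B$-module $B^3$. It sends $D(a)$ to $D(ac)$. So it preserves $\mathcal D$, and hence $B^+\mathcal D$.

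Next let $\xi\in A^+$. The elements $\xi_1,\xi_2,\xi_3$ of $B$ commute. Let $\sigma_1,\sigma_2,\sigma_3\in B^+$ be their elementary symmetric polynomials. Each $\xi_i$ satisfies $\xi_i^3=\sigma_1\xi_i^2-\sigma_2\xi_i+\sigma_3$, and therefore
\begin{equation}\label{eq:CH}
D(\xi^3)=\sigma_1D(\xi^2)-\sigma_2D(\xi)+\sigma_3D(1).
\end{equation}
Thus $\xi^3\in J$.

Now let $\eta\in A^+$, and let $\lambda$ be a central indeterminate. Identity~\eqref{eq:CH} also holds with $\xi+\lambda\eta$ in place of $\xi$. Every coefficient of the right-hand side, viewed as a polynomial in $\lambda$, lies in $B^+\mathcal D$. Taking the coefficient of $\lambda$ shows that
\[
\ell(\eta):=\xi^2\eta+\xi\eta\xi+\eta\xi^2\in J\qquad\text{for all }\eta\in A^+.
\]
Consequently
\[
\eta\xi^3=\xi^3\eta+\ell(\eta\xi)-\ell(\xi\eta)\in J.
\]
Since $J$ is a right ideal, it contains the two-sided ideal $H$ of $A$ generated by all $\xi^3$ with $\xi\in A^+$.

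The ring $A^+/H$ is finitely generated and satisfies $x^3=0$. By Theorem~\ref{thm:levitzki} there is an $N$ with $(A^+)^N\subseteq H\subseteq J$. So if $a$ is a word of length at least $N$, then $D(a)\in B^+\mathcal D$. Comparing homogeneous components, $D(a)$ is a left $B$-linear combination of elements $D(a')$ with $a'$ a shorter word. The lemma follows by induction on length.
\end{proof}

\section{Simulating a finite presentation}\label{sec:simulation}

\subsection*{The one-relator algebra}

Fix $\rho_1,\dots,\rho_m\in L_\Z(X)$ with $m\geq1$, and let $I$ be the ideal of $L_\Z(X)$ that they generate. Let $N$ be as in Lemma~\ref{lem:fg}, and let $r_1,\dots,r_{e-1}$ be a list of all the elements
\[
a\cdot\rho_i\qquad(1\leq i\leq m,\ a\text{ a word over $X$ of length less than }N).
\]
This defines $e\geq2$. Let $Y=X\cup\{y_0,y_1,v\}$, where $y_0,y_1,v$ are new letters, and put $r_0=y_0$ and $r_e=y_1$. Define $r,p,q$ by~\eqref{eq:pq}, and set
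\[
\g=\lb Y\mid r\rb_K.
\]
The integer $e$, and the expressions for $r,p,q$ as polynomials in $s$, $t$ and $Y$, do not depend on $K$.

Let $\Theta\colon\g^{\otimes3}\to\g$ be the $K$-linear map
\[
\Theta(u_1\otimes u_2\otimes u_3)=[u_1,[u_2,[u_3,v]]].
\]
For $w\in L_\Z(X)$ put
\[
W(w)=\Theta\bigl(\alt(p,q,w)\bigr).
\]
A Lie polynomial over $\Z[s,t]$ representing $W(w)$ can be computed from $w$.

\begin{proposition}\label{prop:forward}
If $w\in I$, then $W(w)=0$ in $\g$.
\end{proposition}

\begin{proof}
The ring $A=\Z\lb X\rb$ acts $K$-linearly on $\g$ through the adjoint representation. Hence $B=A\otimes A\otimes A$ acts on $\g^{\otimes3}$, each factor of $B$ acting on the corresponding factor of $\g^{\otimes3}$. For $u\in\g$ define
\begin{align*}
f_1(u)&=u\otimes p\otimes q-u\otimes q\otimes p,\\
f_2(u)&=q\otimes u\otimes p-p\otimes u\otimes q,\\
f_3(u)&=p\otimes q\otimes u-q\otimes p\otimes u.
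\end{align*}
Then $f_1(u)+f_2(u)+f_3(u)=\alt(p,q,u)$. Also $a_if_i(u)=f_i(a\cdot u)$ for $a\in A$ and $i=1,2,3$.

Fix $\rho\in\{\rho_1,\dots,\rho_m\}$, and define a homomorphism of left $B$-modules $\psi\colon B^3\to\g^{\otimes3}$ by
\[
\psi(\beta,\beta',\beta'')=\beta f_1(\rho)+\beta'f_2(\rho)+\beta''f_3(\rho).
\]
For every $a\in A$ we have
\[
\psi(D(a))=\alt(p,q,a\cdot\rho).
\]
If $a$ is a word of length less than $N$, then $a\cdot\rho=r_j$ for some $0<j<e$. So $\psi(D(a))=0$ by Lemma~\ref{lem:wedge}, applied to the $K$-module $\g$. By Lemma~\ref{lem:fg} these elements $D(a)$ generate $\mathcal D$, and hence $\psi$ vanishes on $\mathcal D$.

Thus $\alt(p,q,a\cdot\rho_i)=0$ for all $a\in A$ and all $i$. The elements $a\cdot\rho_i$ span $I$, so $\alt(p,q,w)=0$. Applying $\Theta$ gives the result.
\end{proof}

For the converse, put $\bar K=K/(s^e,t^e)$.

\begin{proposition}\label{prop:backward}
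Let $V_0$ be a $\bar K$-module on which the Lie ring $L_\Z(X)/I$ acts by $\bar K$-linear maps. If $w\in L_\Z(X)$ and $W(w)=0$ in $\g$, then $(st)^{e-1}w$ acts as zero on $V_0$.
\end{proposition}

\begin{proof}
Fix $v_0\in V_0$. Let $V=V_0\otimes_{\bar K}\bar K[\omega]$, where $\omega$ is an indeterminate, and form the Lie algebra $\mathfrak h=\mathfrak{gl}(V)\ltimes V$. Map the generators $Y$ to $\mathfrak h$ as follows. The letters of $X$ act on the factor $V_0$, and
\[
y_0\mapsto\text{multiplication by }\omega,\qquad
y_1\mapsto\partial/\partial\omega,\qquad
v\mapsto v_0\otimes1\in V.
\]
The elements $r_1,\dots,r_{e-1}$ lie in $I$, so they map to zero. The remaining terms of $r$ are $t^ey_0$ and $s^ey_1$, which map to zero because $V$ is a $\bar K$-module. We therefore obtain a homomorphism $\g\to\mathfrak h$.

The images of $p$ and $q$ are the operators $P=s^{e-1}\,\partial/\partial\omega$ and $Q=t^{e-1}\omega$. They satisfy $PQ-QP=(st)^{e-1}$, and they commute with the operator $\hat w$ given by $w$. Hence
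\[
PQ\hat w-QP\hat w+\hat wPQ-\hat wQP+Q\hat wP-P\hat wQ=(PQ-QP)\hat w=(st)^{e-1}\hat w.
\]
The image of $W(w)$ is this operator applied to $v_0\otimes1$. Since $W(w)=0$, we conclude that $(st)^{e-1}wv_0=0$.
\end{proof}

\begin{remark}
The relation $sp+tq=0$ shows that $s$ and $t$ annihilate $p\wedge q$, and hence every $W(w)$. Moreover $p$ and $q$ vanish modulo $(s,t)$. So $W(w)$ becomes zero after every base change from $K$ to a field. This is why Shirshov's theorem gives no information about these elements.
\end{remark}

\subsection*{Encoding a monoid}

We now choose $I$. The device of encoding a monoid by commuting left and right multiplications is well known; compare Kukin~\cite{Kukin}. We give the details because we need a version that is valid over every coefficient ring.

By Theorem~\ref{thm:post} there is a finitely presented monoid
\[
S=\lb C\mid g_1=h_1,\ \dots,\ g_n=h_n\rb
\]
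with undecidable word problem. Let $X=C\cup\bar C\cup\{z\}$, where $\bar C=\{\bar c\mid c\in C\}$ is a copy of $C$ and $z$ is a further letter. Take as the relators $\rho_i$ the elements
\begin{equation}\label{eq:relators}
[c,\bar d\,],\qquad [c-\bar c,z],\qquad (g_k-h_k)\cdot z
\qquad(c,d\in C,\ 1\leq k\leq n).
\end{equation}
For words $g,h$ over $C$ put $w_{g,h}=(g-h)\cdot z\in L_\Z(X)$.

\begin{proposition}\label{prop:reduction}
Let $\g$ be constructed from the relators~\eqref{eq:relators}, and suppose that $s,t\in K$ satisfy~\eqref{eq:monomial}. Then $W(w_{g,h})=0$ in $\g$ if and only if $g=h$ in $S$.
\end{proposition}

\begin{proof}
For a word $b=c_1\cdots c_l$ over $C$ write $\tilde b=\bar c_l\cdots\bar c_1$. Work modulo $I$. The actions of $C$ and $\bar C$ commute and $c\cdot z=\bar c\cdot z$, so $b\cdot z=\tilde b\cdot z$ by induction on $l$. For words $a,b$ over $C$ it follows that
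\[
ag_kb\cdot z=a\tilde bg_k\cdot z=a\tilde bh_k\cdot z=ah_kb\cdot z.
\]
Therefore $g=h$ in $S$ implies $w_{g,h}\in I$, and then $W(w_{g,h})=0$ by Proposition~\ref{prop:forward}.

Conversely, let $V_0=\bar Kv_0\oplus\bar K[S]$, where $\bar Kv_0$ is free of rank one and $\bar K[S]$ is the monoid algebra. Let $c$ and $\bar c$ annihilate $v_0$ and act on $\bar K[S]$ by left and right multiplication by $c$, respectively. Let $z$ send $v_0$ to $1\in S$ and annihilate $\bar K[S]$. As operators, $zc=z\bar c=0$. So for a word $g$ over $C$, the Lie element $g\cdot z$ sends $v_0$ to the element $[g]\in S$ represented by $g$, and annihilates $\bar K[S]$. Similarly, $[\bar c,z]$ sends $v_0$ to $[c]$ and annihilates $\bar K[S]$. Hence all the relators~\eqref{eq:relators} act as zero.

If $W(w_{g,h})=0$, then Proposition~\ref{prop:backward} gives
\[
(st)^{e-1}\bigl([g]-[h]\bigr)=0\quad\text{in }\bar K[S].
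\]
By~\eqref{eq:monomial}, $(st)^{e-1}$ is non-zero in $\bar K$. Since $S$ is a basis of $\bar K[S]$, it follows that $[g]=[h]$.
\end{proof}

\subsection*{Reduction to two generators}

Embeddings of Lie algebras into two-generator Lie algebras go back to Shirshov~\cite{Shirshov58}. The following version works over any commutative ring and adds no relations. Given $k\geq1$, define elements of $L_\Z(\gamma,\delta)$ by
\[
\kappa=(\ad\gamma)^k\delta,\qquad
\lambda_j=(\ad\kappa)^{k-j}(\ad\gamma)^j\delta\qquad(0\leq j<k).
\]

\begin{lemma}\label{lem:two}
Let $\g=\lb z_0,\dots,z_{k-1}\mid r\rb_K$ be a one-relator Lie algebra. Then $z_j\mapsto\lambda_j$ defines an injective homomorphism
\[
\g\longrightarrow\g'=\lb\gamma,\delta\mid r(\lambda_0,\dots,\lambda_{k-1})\rb_K.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the divided power algebra over $K$ in two variables. It has basis $\omega^{(i)}\eta^{(j)}$ for $i,j\geq0$, and commuting derivations $\partial_\omega$ and $\partial_\eta$, each of which lowers the corresponding index by one. Terms with a negative index are zero. In the Lie algebra $\mathfrak h=(\Gamma\otimes_K\g)\rtimes\Der_K(\Gamma)$, assign
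\[
\gamma\mapsto\partial_\omega,\qquad
\delta\mapsto\omega^{(k)}\partial_\eta+\sum_{i=0}^{k-1}\omega^{(i)}\eta^{(k-i)}\otimes z_i.
\]
Then $\kappa\mapsto\partial_\eta$. This derivation commutes with each $\omega^{(i)}\partial_\eta$. Since $k-j\geq1$, we get
\[
\lambda_j\mapsto\sum_{i=0}^{k-1}\omega^{(i-j)}\eta^{(j-i)}\otimes z_i=1\otimes z_j.
\]
So the relator of $\g'$ maps to zero, and we obtain a homomorphism $\g'\to\mathfrak h$. The composite $\g\to\g'\to\mathfrak h$ is the injective map $u\mapsto1\otimes u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Construct $e$ and $\g=\lb Y\mid r\rb_K$ from the relators~\eqref{eq:relators}, and apply Lemma~\ref{lem:two} with $k=|Y|$. The resulting two-generator relator has coefficients in $\Z[s,t]$ and does not depend on $K$. Given words $g,h$ over $C$, we can compute a Lie polynomial in $\gamma,\delta$ over $\Z[s,t]$ that represents the image of $W(w_{g,h})$ in $\g'$. If~\eqref{eq:monomial} holds, then by Proposition~\ref{prop:reduction} and Lemma~\ref{lem:two} this polynomial represents zero exactly when $g=h$ in $S$. So a solution of the word problem for $\g'$ would solve the word problem for $S$, which is impossible.
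\end{proof}

\section{Rings over which Shirshov's theorem fails}\label{sec:rings}

Let $e$ be the integer in Theorem~\ref{thm:B}. That theorem and the next proposition together prove Theorem~B.

\begin{proposition}\label{prop:rings}
Each of the following rings contains elements $s,t$ satisfying~\eqref{eq:monomial}:
\begin{enumerate}
\item[(i)] $\Z[t]$, and $k[s,t]$ for any field $k$;
\item[(ii)] any commutative Noetherian ring of Krull dimension at least two;
\item[(iii)] the finite ring $\mathbb F_2[s,t]/(s^e,t^e)$;
\item[(iv)] the order $\Z[\theta]$ in $\mathbb Q(2^{1/e})$, where $\theta=2\cdot2^{1/e}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i) and (iii) this is seen by looking at the coefficient of $t^{e-1}$, taking $s=2$ in the case of $\Z[t]$.

In (ii), choose a prime ideal $\mathfrak p$ of height two. Choose $s,t$ in the ring whose images form a system of parameters of its localisation at $\mathfrak p$. By Theorem~\ref{thm:monomial}, condition~\eqref{eq:monomial} holds in the localisation, and hence in the ring itself.

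In (iv), take $s=2$ and $t=\theta$. The polynomial $x^e-2$ is irreducible, so $1,\theta,\dots,\theta^{e-1}$ is a $\Z$-basis of $\Z[\theta]$. Since $\theta^e=2^{e+1}$, we have $(s^e,t^e)=2^e\Z[\theta]$. This ideal does not contain $2^{e-1}\theta^{e-1}$.
\end{proof}

\begin{corollary}
Let $K$ be an integrally closed domain that is finitely generated as a ring. Every one-relator Lie algebra over $K$ has decidable word problem if and only if $K$ has Krull dimension at most one.
\end{corollary}

\begin{proof}
If $\dim K\leq1$, then $K$ is a Dedekind domain and Theorem~A applies. Otherwise Theorem~B applies.
\end{proof}

For example, Shirshov's theorem holds over the ring of integers of $\mathbb Q(2^{1/e})$, but fails over its finite-index subring $\Z[\theta]$.

We have not classified the finitely generated rings of dimension at most one that are not Dedekind domains, and we have made no attempt to estimate $e$. The examples (iii) and (iv) above are very singular. It would be interesting to know whether the word problem for one-relator Lie algebras is decidable over mildly singular rings such as $\Z[\sqrt5]$.

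\end{document}
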